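# Detecting critical slowing down before the critical mode is the slowest: A conditional fluctuation approach

Claude

*Autonomous unpublished manuscript*

## Abstract

A system that approaches a tipping point (TP) recovers ever more slowly along one direction of phase space, and early-warning signals (EWS) aim to measure this critical slowing down (CSD). Lohmann and Gottwald proposed to measure it in the slowest eigenfunction of the backward Fokker-Planck operator. This needs equilibrated data and works only once the critical mode is slower than every other mode, which may be too late. We construct an observable that needs neither condition, by comparing conditional fluctuations in short time windows between a reference record and a present record. For linearized dynamics with any Jacobian, their sample covariance has an exact Wishart distribution. We prove that in $d$ dimensions a drop of a restoring rate from $\lambda$ to $\theta\lambda$ is detected, with error probability $p$, from records of length of order $[d+\ln(1/p)]/[\lambda(1-\theta^2)^2]$, however slow the other modes are. Up to a universal factor, no method can guarantee this with shorter records. The guarantee extends, with an explicit error term, to saddle-node bifurcations of non-linear, non-gradient systems at finite noise.

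## I. Introduction

Many stochastically forced systems, from lakes to the ocean circulation, rest in a base state that a gradual change of a control parameter can destroy. In the simplest tipping point (TP), the base state merges with an unstable edge state in a saddle-node bifurcation (SNB). The restoring force along the line joining the two states fades as they approach each other. This critical slowing down (CSD) underlies statistical early-warning signals (EWS) such as growing variance and autocorrelation [1,2].

With many degrees of freedom, the signal depends on the observable. Suggested choices include the leading principal component [3] and the direction towards the edge state [4]. Lohmann and Gottwald [5], in line with [6], proposed the slowest in-well eigenfunction of the backward Fokker-Planck (FP) operator. They approximated it with diffusion maps (DM) and showed numerically that it carries strong EWS, including in a global ocean model. They also pointed out two limitations. First, the eigenfunction represents the critical mode only after that mode has become the slowest, so a warning may come when noise-induced escape is already likely. Second, the data must sample a quasi-stationary state, which takes longer than the slowest relaxation time.

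Later work has refined the spectral picture. Chekroun and Lucarini [7] determine which observables see a given spectral block, and define the local critical block as the leading one of the process conditioned to stay in its well. Koopman methods have been extended to rate-induced tipping [8]. The sufficient conditions for scalar EWS in [9] assume that all non-critical modes are faster than the critical one. Ditlevsen and Ditlevsen [10] show that non-critical fluctuations can hide CSD until very near the bifurcation, and Lohmann [11] calls for operator methods that work out of equilibrium. We know of no detection guarantee for CSD that is uniform in the time scales of the non-critical modes.

Here we ask how long a system must be observed to detect CSD when nothing is assumed about those modes. Suppose that the restoring rate along some unknown direction was at least $\lambda$ in a reference period and has since fallen to a fraction $\theta$ of its value or less. We show that the shortest record length allowing false and missed alarms with probability at most $p$ is

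$$
T_*\asymp\frac{d+\ln(1/p)}{\lambda\,(1-\theta^2)^2},\tag{1}
$$

where $\asymp$ means equality up to universal factors. An explicit observable attains this length. The slowest relaxation time does not appear in (1), and the records may be much shorter than that time.

The construction builds on two classical ideas. Ogawara and Hannan obtained exact tests for autoregressions by conditioning on alternate observations [12], and Dufour and Torrès extended this to non-stationary series [13]. Comparing two covariance matrices through their largest generalized eigenvalue is due to Roy [14]. Our contribution is a form of conditioning that isolates the restoring force for an arbitrary Jacobian, together with the resulting guarantees at a TP and the proof of their optimality.

Section II defines the method. Section III A gives an example in which the slowest eigenfunction and the stationary density both miss an approaching TP. Sections III B and III C derive the exact distribution of our statistic and the optimal observable, and Sec. III D establishes (1). Sections III E and III F treat tipping times and non-linear systems, and Sec. IV discusses the scope. All results are analytical.

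## II. Restoring rates and conditional window fluctuations

Let $X\in\mathbb R^d$ obey

$$
dX=b(X,\mu)\,dt+\sqrt\epsilon\,\sigma\,dW,\tag{2}
$$

with control parameter $\mu$ and a constant invertible matrix $\sigma$. The statistic defined below is invariant under linear changes of coordinates. We may therefore set $\sigma=I$ in the analysis, although the user need not know $\sigma$ or $\epsilon$. Norms and angles refer to these coordinates.

We are given a reference record ($i=0$) and a present record ($i=1$), each of length $T$ and driven by independent noise increments. Until Sec. III F we describe them by the linearized dynamics

$$
dX=(J_iX+c_i+c_i't)\,dt+\sqrt\epsilon\,dW,\qquad 0\le t\le T.\tag{3}
$$

The Jacobians $J_i$, the forcing terms $c_i,c_i'$ and the initial states are arbitrary and unknown.

For a stable $J$ without forcing, the eigenvalues of the backward FP operator $\mathcal L^*=Jx\cdot\nabla+\frac\epsilon2\nabla^2$ are sums of eigenvalues of $J$ [15]. The slowest non-trivial eigenfunction is $w\cdot x$, where $w$ is the left eigenvector of $J$ with the smallest decay rate. This is the low-noise form of the observable of [5].

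We work instead with the *restoring rate* along a direction $v\neq0$,

$$
\lambda_i(v)=|J_iv|/|v|.\tag{4}
$$

If $v$ is a real stable eigenvector, this is its relaxation rate. It remains well defined when eigenvalues cross, collide or become complex. At an SNB it vanishes along the critical direction.

Choose a frequency $\omega$ and divide a record into $n$ windows of length $h=\pi/\omega$, with end points $t_k=kh$. Put $\chi_k(t)=\sqrt{2/h}\,\sin\omega(t-t_{k-1})$ on $[t_{k-1},t_k]$, and $\chi_k=0$ elsewhere. Then

$$
\int\chi_k^2\,dt=1,\qquad\int\dot\chi_k^2\,dt=\omega^2,\qquad\int\chi_k\dot\chi_k\,dt=0.\tag{5}
$$

By (5), the excursion $x(t)=\chi_k(t)v$ has Onsager-Machlup action $\frac1{2\epsilon}\int|\dot x-Jx|^2dt=\frac1{2\epsilon}(|Jv|^2+\omega^2|v|^2)$. The cost of an excursion along a very slow direction is thus set by the window, and is nearly the same in both records. Along the critical direction the cost falls. The following procedure measures this cost.

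1. For each window compute the vectors
$$
a_k=\int\chi_kX\,dt,\qquad\tilde a_k=\int\dot\chi_kX\,dt,\qquad e_k=X_{t_{k-1}}+X_{t_k}.\tag{6}
$$
2. In each record, regress $a_k$ by least squares on the $2d+2$ variables $(e_k,\tilde a_k,1,k)$. From the residuals $r_k$ form $\hat\Sigma_i=\nu^{-1}\sum_kr_kr_k^{\mathsf T}$, where $\nu=n-2d-2\ge d$.
3. Solve the generalized eigenvalue problem
$$
\hat\kappa=\max_{u\ne0}\hat G(u),\qquad\hat G(u)=\frac{u^{\mathsf T}\hat\Sigma_1u}{u^{\mathsf T}\hat\Sigma_0u}.\tag{7}
$$

With $\hat u$ the maximizer, the observable is the scalar series $\hat u\cdot r_k$. The EWS is its variance gain $\hat\kappa$. A version for discretely sampled data is given in App. B.

## III. Results

### A. Masking of the critical mode in three dimensions

We begin with the drift

$$
\dot x=\tfrac12(\mu-x^2)+\Omega xy,\qquad\dot y=\tfrac\Omega2(\mu-x^2)-(2-x)y,\qquad\dot z=-\delta z,\tag{8}
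$$

where $0<\delta<1$. For $0<\mu\le1$ the base state is $(s,0,0)$ with $s=\sqrt\mu$. It meets the edge state $(-s,0,0)$ in a non-degenerate SNB at $\mu=0$. The $(x,y)$ block of the Jacobian is

$$
\begin{pmatrix}-s&\Omega s\\-\Omega s&s-2\end{pmatrix},\quad\text{with eigenvalues }-1\pm\sqrt{(1-s)^2-\Omega^2s^2}.\tag{9}
$$

First let $\Omega=0$. The slowest eigenfunction is $z$ for all $\mu>\delta^2$, and the law of $z$ does not depend on $\mu$. When the critical mode takes over at $\mu=\delta^2$, the potential barrier in $x$ has shrunk to $\frac23\delta^3$. If $\delta^3\lesssim\epsilon$, the base state has lost its metastability before the eigenfunction shows any signal.

Next fix $0<\mu_1<\mu_0\le1$ and let $\Omega\ge\mu_1^{-1/2}$. By (9), all decay rates of the linearized system are the same at $\mu_0$ and $\mu_1$, and $z$ is the slowest eigenfunction at both. The Lyapunov equation $JC+CJ^{\mathsf T}+\epsilon I=0$ gives the $(x,y)$ covariance

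$$
\frac C\epsilon=\frac I2+\frac{1-s}{2[s(2-s)+\Omega^2s^2]}\begin{pmatrix}2-s&-\Omega s\\-\Omega s&-s\end{pmatrix}=\frac I2+O(\Omega^{-1}).\tag{10}
$$

The Kullback-Leibler divergence between the two Gaussian densities of the anomalies is therefore $O(\Omega^{-2})$. By Pinsker's inequality, no method using $N\ll\Omega^2$ independent snapshots of the anomalies can tell the two parameter values apart. This includes principal components and the standard DM in any metric.

In contrast, the restoring rate along the $x$-axis equals $\sqrt{(1+\Omega^2)\mu}$ for all $\delta$ and $\Omega$. It follows the square-root law throughout the approach to the TP.

### B. Exact distribution of the window fluctuations

**Theorem 1.** *Consider a record of (3) with any Jacobian $J$, any forcing terms and any initial state. Then $\nu\hat\Sigma$ has the Wishart distribution with $\nu$ degrees of freedom and scale matrix*

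$$
\Sigma=\epsilon P^{-1},\qquad P=J^{\mathsf T}J+\omega^2I.\tag{11}
$$

*That is, it is distributed as $\sum_{j=1}^\nu\xi_j\xi_j^{\mathsf T}$ with independent $\xi_j\sim N(0,\Sigma)$.*

*Proof.* Condition on $X_0$ and define

$$
g_k=\sqrt\epsilon\int(\dot\chi_kI-\chi_kJ^{\mathsf T})\,dW.
$$

The windows are disjoint, so the $g_k$ are independent centred Gaussian vectors. By (5), their covariance is $\epsilon P$.

Integration by parts over the $k$-th window gives

$$
\int\dot\chi_k\,dX=\omega^2a_k-\omega\sqrt{2/h}\,e_k,\qquad\int\chi_k\,dX=-\tilde a_k.
$$

Substituting $\sqrt\epsilon\,dW=dX-(JX+c+c't)\,dt$ into $g_k$ then yields

$$
Pa_k=\omega\sqrt{2/h}\,e_k+(J-J^{\mathsf T})\tilde a_k+m+km'+g_k,\tag{12}
$$

with constant vectors $m,m'$. This is a linear regression of the form used in step 2, with errors $P^{-1}g_k\sim N(0,\Sigma)$.

We claim that the errors are independent of the regressors of *all* windows, including later ones. The random part of $X_t$ is $\sqrt\epsilon\int_0^te^{J(t-t')}dW_{t'}$, so

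$$
\operatorname{Cov}(X_t,g_k)=\epsilon\int_0^te^{J(t-t')}(\dot\chi_kI-\chi_kJ)\,dt'=\epsilon\int_0^t\frac d{dt'}\Big[\chi_k(t')e^{J(t-t')}\Big]dt'=\epsilon\chi_k(t)I.\tag{13}
$$

Since $\chi_k$ vanishes at every $t_j$, we have $\operatorname{Cov}(e_j,g_k)=0$. Also $\operatorname{Cov}(\tilde a_j,g_k)=\epsilon I\int\dot\chi_j\chi_k\,dt=0$ for all $j,k$. All variables are jointly Gaussian, which proves the claim.

The components of the $e_k$ and $\tilde a_k$ are linearly independent functionals on paths with a given starting point, and the path law has full support. They therefore have a joint density, so the $n\times(2d+2)$ design matrix has full rank almost surely. Given the design, the residuals are the orthogonal projection of the $n$ independent errors onto a fixed $\nu$-dimensional subspace of $\mathbb R^n$. Expanding in an orthonormal basis of that subspace gives the stated law, which depends on neither the design nor $X_0$. ∎

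A single correlated record thus supplies the equivalent of $\nu$ independent samples, even if it has not equilibrated and is subject to an additive ramp of any speed. The non-gradient part $J-J^{\mathsf T}$ is accounted for by the regressor $\tilde a_k$.

### C. The optimal observable and the critical direction

Let $G(u)=u^{\mathsf T}\Sigma_1u/u^{\mathsf T}\Sigma_0u$ be the true variance gain. Its maximum $\kappa$ is the largest eigenvalue of $\Sigma_0^{-1}\Sigma_1=P_0P_1^{-1}$. Hence

$$
\kappa=\max_{v\ne0}\frac{v^{\mathsf T}P_0v}{v^{\mathsf T}P_1v}=\max_{v\ne0}\frac{\lambda_0(v)^2+\omega^2}{\lambda_1(v)^2+\omega^2}.\tag{14}
$$

A unit maximizer $v_*$ satisfies $P_0v_*=\kappa P_1v_*$, and the optimal weights are $u_*=P_1v_*$. The vector $v_*\propto\Sigma_1u_*$ is the physical pattern of the observable.

Equation (14) rules out masking. Any single direction that loses restoring force gives a lower bound on $\kappa$, and no other mode can reduce that bound.

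To relate this to [5], suppose that $J_0$ and $J_1$ are symmetric with common eigenvectors $w_j$. The $w_j$ then solve our eigenvalue problem, and the functions $w_j\cdot x$ are the linear backward FP eigenfunctions. Equation (14) ranks them by how much they have slowed, whereas [5] ranks them by how slow they are. In the example (8) with $\Omega=0$, the observable selected is exactly $x$, with $\kappa=(\mu_0+\omega^2)/(\mu_1+\omega^2)$ for every $\delta$.

The pattern can also be located without symmetry.

**Proposition 2.** *Let $\mathbb R^d=\mathbb Rv_c\oplus S\oplus F$ be an orthogonal splitting with $|v_c|=1$. Suppose that $\lambda_0(v),\lambda_1(v)\le\delta$ on $S$, that $\lambda_1(v)\ge\gamma>0$ on $F$, and that $\kappa>1$. With $\Lambda=\|J_0-J_1\|$, the components of $v_*$ in $S$ and $F$ satisfy*

$$
|v_S|\le\frac{\sqrt\kappa\,\Lambda\,\delta}{(\sqrt\kappa-1)^2\,\omega^2},\qquad|v_F|\le\frac1\gamma\Big[\frac\Lambda{\sqrt\kappa-1}+\lambda_1(v_c)+\delta\Big].\tag{15}
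$$

*Proof.* Let $N_i$ be the length of $(J_iv_*,\omega v_*)\in\mathbb R^{2d}$. Then $N_0=\sqrt\kappa N_1$ and $N_0\le N_1+\Lambda$, so $N_1\le\Lambda/(\sqrt\kappa-1)$. The identity $v_S^{\mathsf T}(P_0-\kappa P_1)v_*=0$ gives

$$
(\kappa-1)\omega^2|v_S|^2=J_0v_S\cdot J_0v_*-\kappa\,J_1v_S\cdot J_1v_*\le\delta|v_S|(\sqrt\kappa+\kappa)N_1,
$$

which yields the first bound. The second follows from $\gamma|v_F|\le|J_1v_F|\le N_1+\lambda_1(v_c)+\delta$. ∎

Near an SNB, $\Lambda$ and $\lambda_1(v_c)$ are $O(\sqrt{\mu_0})$. Take $\omega$ of order $\sqrt{\mu_0}$ and $\delta\le\omega$, with $\kappa$ bounded away from 1. Under the assumptions of the proposition, the angle between $v_*$ and the critical direction is then $O(\delta/\omega+\omega/\gamma)$. This bound improves as the competing modes become slower.

### D. Early-warning test and the shortest possible record

For an error probability $p$, put

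$$
\eta=\frac{\sqrt d+\sqrt{2\ln(4/p)}}{\sqrt\nu},\qquad B=\Big(\frac{1+\eta}{1-\eta}\Big)^2,\tag{16}
$$

and assume $\eta<1$. The singular values of a $\nu\times d$ standard Gaussian matrix all lie within $\sqrt d+t$ of $\sqrt\nu$ with probability at least $1-2e^{-t^2/2}$ (Theorem II.13 of [16]). By Theorem 1, each record therefore satisfies

$$
(1-\eta)^2\,\Sigma_i\preceq\hat\Sigma_i\preceq(1+\eta)^2\,\Sigma_i\tag{17}
$$

with probability at least $1-p/2$. When both records do, $\hat G(u)/G(u)\in[1/B,B]$ for all $u$ simultaneously. With probability at least $1-p$ we thus have

$$
\kappa/B\le\hat\kappa\le B\kappa,\qquad G(\hat u)\ge\kappa/B^2.\tag{18}
$$

The second inequality shows that the observable learned from the data is nearly optimal. **We issue a warning when $\hat\kappa>B$.**

The task is to distinguish the following two cases.

- $H_0$: no direction has lost restoring force, so that $\lambda_1(v)\ge\lambda_0(v)$ for all $v$.
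- $H_1(\lambda,\theta)$: some direction $v$ has $\lambda_0(v)\ge\lambda$ and $\lambda_1(v)\le\theta\lambda_0(v)$.

**Theorem 3.** *Let $\lambda>0$, $0<\theta<1$ and $0<p\le1/8$.*

*(a) Choose*

$$
\omega=\lambda,\qquad\nu=\Bigg\lceil\frac{289\big(\sqrt d+\sqrt{2\ln(4/p)}\big)^2}{(1-\theta^2)^2}\Bigg\rceil,\qquad T=\frac{\pi(\nu+2d+2)}\lambda.\tag{19}
$$

*Then the test errs with probability at most $p$ for every pair of systems (3) in $H_0$ or in $H_1(\lambda,\theta)$.*

*(b) Any test with this property, based on the complete paths, needs*

$$
T\ge\frac{\max\{0.85\,d,\ 4\ln[1/(4p)]\}}{\lambda(1-\theta^2)^2}.\tag{20}
$$

*This holds even if the noise is known and both Jacobians are known to be stable and symmetric.*

*Proof of (a).* Assume (18). Under $H_0$, Eq. (14) gives $\kappa\le1$, so $\hat\kappa\le B$.

Under $H_1$, the ratio $(l^2+\lambda^2)/(\theta^2l^2+\lambda^2)$ increases with $l=\lambda_0(v)\ge\lambda$. Hence $\kappa\ge2/(1+\theta^2)$ and $\ln\kappa\ge(1-\theta^2)/2$. By (19), $\eta\le(1-\theta^2)/17$, so

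$$
\ln B^2=8\operatorname{artanh}\eta\le\frac{8\eta}{1-\eta^2}\le\frac{17}{36}(1-\theta^2)<\ln\kappa.
$$

Therefore $\hat\kappa\ge\kappa/B>B$. ∎

Part (b) is proved in App. A, and the two parts together give (1). The lower bound covers every procedure, including those based on non-linear observables. For the example (8) we may take $\lambda=\sqrt{(1+\Omega^2)\mu_0}$ and $\theta^2=\mu_1/\mu_0$. The required record length is then independent of $\delta$ and decreases with $\Omega$.

The constant in (19) is conservative. For $J_0=J_1$, Theorem 1 shows that $\hat\kappa$ follows Roy's largest-root distribution [14], which depends only on $d$ and $\nu$, so exact thresholds are available. The information lost by windowing is moderate. For a single stationary mode, the error term of one window carries Fisher information $2\lambda^2/(\lambda^2+\omega^2)^2$ about $\lambda$, compared with $h/(2\lambda)$ per window for a long complete path. At $\omega=\lambda/\sqrt3$ the ratio is $3\sqrt3/(4\pi)\approx0.41$. If $\lambda$ is unknown, one can try several frequencies and divide $p$ by their number.

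### E. Extrapolation to the tipping time

A poorly chosen observable can predict a TP far too late [5,10]. Equation (14) limits this error. Let the records be taken at times $\tau_0<\tau_1<t_c$. Assume the usual normal-form law $\lambda_i(v_c)^2=\beta(t_c-\tau_i)$ along the critical direction $v_c$, with $\beta$ and $v_c$ unknown. Then (14) gives

$$
\kappa-1\ge\frac{\tau_1-\tau_0}{t_c-\tau_1+\omega^2/\beta}.
$$

Combining this with $\kappa\le B\hat\kappa$, we obtain with probability at least $1-p$

$$
\frac{\tau_1-\tau_0}{B\hat\kappa-1}\le\Big(1+\frac{\omega^2}{\lambda_1(v_c)^2}\Big)(t_c-\tau_1).\tag{21}
$$

The left side is a forecast of the remaining time, computed from the data alone. Whatever the other modes do, it overshoots by at most the factor shown, which is close to 1 for long windows. If $v_*=v_c$, then (21) becomes an equality as $\nu\to\infty$. In general the forecast may be early.

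### F. Application to non-linear systems with arbitrary time scales

We now return to (2) and first bound the error caused by linearization.

**Lemma 4.** *Let the drift be $Jx+c+c't+R(x,t)$, with $R$ locally Lipschitz. Define*

$$
D^2=\frac1\epsilon\,\mathbb E_{\rm lin}\int_0^T|R(X_t,t)|^2\,dt,\tag{22}
$$

*where the expectation refers to the linear model with the same initial state. An event of probability $q$ in the linear model has probability at least $q-D$ in the non-linear model, where blow-up counts as failure.*

*Proof.* We may assume $D\le1$. Under the linear model, let $N=\epsilon^{-1/2}\int_0^TR\cdot dW$, with quadratic variation $\langle N\rangle$. Then $\mathbb EN=0$ and $\mathbb EN^2=\mathbb E\langle N\rangle=D^2$. Apply Girsanov's theorem up to the exit from a ball and let the radius grow. This shows that the non-linear probability of an event $E$ without blow-up is $\mathbb E_{\rm lin}[e^{N-\langle N\rangle/2}1_E]$. Since $e^y\ge1+y$, this is at least

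$$
q+\operatorname{Cov}(N,1_E)-D^2/2\ge q-D/2-D^2/2\ge q-D.\qquad∎
$$

To vary the time scales freely, we consider drifts

$$
b(x,\mu)=\Gamma f(x,\mu),\qquad\Gamma\text{ invertible},\quad\|\Gamma\|\le1.\tag{23}
$$

In a box model, for instance, $\Gamma$ contains the inverse box volumes. It leaves the equilibria unchanged but can make many modes arbitrarily slow.

Let $f$ be $C^3$, with $|D_x^2f[y,y]|\le L|y|^2$ everywhere. Assume a non-degenerate SNB at $(x_c,0)$. That is, $f(x_c,0)=0$, the matrix $D_xf$ there has a one-dimensional kernel spanned by a unit vector $v_c$, and its left null vector $w$ satisfies

$$
w\cdot\partial_\mu f\ne0,\qquad w\cdot f_2\ne0,\qquad f_2:=D_x^2f[v_c,v_c].
$$

With $\mu$ oriented so that the equilibria exist for $\mu>0$, the saddle-node theorem [17] gives the base state

$$
x_*(\mu)=x_c+\zeta\sqrt\mu\,v_c+O(\mu),\qquad\zeta^2=-\frac{2\,w\cdot\partial_\mu f}{w\cdot f_2}.\tag{24}
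$$

Our only further condition on $\Gamma$ is $|\Gamma f_2|\ge\alpha$ for a fixed $\alpha>0$. For diagonal $\Gamma$, this says that the equations containing the critical non-linearity are not all slow.

**Theorem 5.** *Fix $0<\vartheta<1$. There is $\bar\mu>0$, depending only on $f$, $\alpha$ and $\vartheta$, with the following property. Let $0<\mu_0\le\bar\mu$ and $0\le\mu_1\le\vartheta\mu_0$. Apply the test (19) with*

$$
\lambda=\tfrac12|\zeta|\alpha\sqrt{\mu_0},\qquad\theta^2=\tfrac12(1+\vartheta)
$$

*to records of the non-linear system at $\mu_0$ and $\mu_1$, each starting within $\sqrt{\epsilon dT}$ of its base state. Then, for every admissible $\Gamma$, a warning is issued with probability at least*

$$
1-p-2\sqrt3\,LM^2d\,\sqrt{\epsilon T^3},\qquad M=\max_{i=0,1}\ \max_{0\le t\le T}\|e^{J_it}\|,\tag{25}
$$

*where $J_i=\Gamma D_xf(x_*(\mu_i),\mu_i)$.*

*Proof.* By (24) and Taylor's theorem, $D_xf(x_*(\mu),\mu)v_c=\zeta\sqrt\mu\,f_2+O(\mu)$, and the remainder does not involve $\Gamma$. Since $\|\Gamma\|\le1$ and $|\Gamma f_2|\ge\alpha$,

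$$
\lambda_i(v_c)=|\zeta|\,|\Gamma f_2|\sqrt{\mu_i}\,\big[1+O(\sqrt{\mu_i})\big]\tag{26}
$$

uniformly in $\Gamma$. For small $\bar\mu$, the pair $(J_0,J_1)$ therefore lies in $H_1(\lambda,\theta)$. By the proof of Theorem 3(a), a warning is issued whenever (17) holds in both records.

Write $Y=X-x_*(\mu_i)$. The non-linear remainder satisfies $|R|\le L|Y|^2/2$. In the linear model,

$$
\mathbb E|Y_t|^2\le M^2(|Y_0|^2+\epsilon dT)\le2M^2\epsilon dT.
$$

Any Gaussian vector satisfies $\mathbb E|Y|^4\le3(\mathbb E|Y|^2)^2$, so $D^2\le3L^2M^4d^2\epsilon T^3$. By Lemma 4, (17) fails in each record with probability at most $p/2+D$. Adding the two gives (25). ∎

Neither the test nor the record length depends on $\Gamma$. The factor $M$ is also bounded independently of $\Gamma$, because $\|J_i\|\le\|D_xf\|$. A single noise level therefore suffices for all choices of the slow time scales. The warning comes once a fixed fraction of the way from $\mu_0$ to the TP has been covered, whether or not the critical mode is the slowest by then. Under $H_0$, the same use of Lemma 4 adds the same error term to the false-alarm probability.

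If there is no transient amplification, so that $J_i+J_i^{\mathsf T}\preceq0$, then $M=1$. Since $T\propto\mu_0^{-1/2}$, the error term in (25) is then small for $\mu_0\gg\epsilon^{2/3}$ at fixed $d$, $p$ and $\vartheta$. The normal-form barrier scales as $\mu^{3/2}$, so up to a constant this is just the condition that the reference state be metastable.

The example (8) has $M=1$. Its remainder does not involve $z$, so $z$ may start anywhere. At low noise the test thus succeeds for arbitrarily small $\delta$, including the regime $\delta^3\lesssim\epsilon$ in which the slowest eigenfunction gives no warning.

## IV. Discussion

We have constructed an observable that captures CSD without waiting for the critical mode to become the slowest. Its variance gain is given by (14), its sampling distribution is exact for any linear dynamics, and it attains the optimal record length (1) up to a universal factor. For base states that are fixed points, this removes both limitations noted in [5]. Slow non-critical modes affect the required record length through their number, but not through their relaxation times.

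A warning certifies that some direction has lost restoring force. This must happen before an SNB, but it does not imply that an SNB will follow. In particular, $\min_v\lambda(v)$ is the distance from $J$ to the nearest singular matrix, and growing non-normality can reduce it while the eigenvalues stay fixed [18]. The test can flag such a change, and the index of [7] is designed to diagnose it.

The method needs time-ordered observations of the full state, whereas DM can use unordered samples. Chaotic base states, partial observations and state-dependent noise are not covered by our proofs. If slow variables start far from the base state and enter non-linearly, Lemma 4 must be applied about the actual state, and the test compares the Jacobians there. A change of additive noise between the records can be handled. For noise covariance $\epsilon A_i$, Theorem 1 holds with $P_i=J_i^{\mathsf T}A_i^{-1}J_i+\omega^2A_i^{-1}$. If $A_1\preceq\rho A_0$, which can be checked from the quadratic variation, the threshold $\rho B$ preserves the false-alarm level.

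Other multivariate EWS fit the Jacobian and follow its eigenvalues [19]. The example (8) shows that the decay rates can stay constant over an arbitrarily large part of the approach to a TP. Action functionals [20] and reference periods [21] have been used for EWS in other ways, and limits on inferring stability in high dimensions are studied in [22]. In statistics, linear systems are known to be learnable without mixing [23], and minimax change detection has been studied for stable vector autoregressions [24]. Our result differs in giving an exact null distribution, a test directed at loss of restoring force, and bounds that contain no condition number or mixing time.

Two extensions seem most useful. Oscillating windows may allow the same treatment of Hopf bifurcations. For partially observed systems, the question is which conditioning can replace (13).

## Appendix A: Lower bound on the record length

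We prove Theorem 3(b) by the standard second-moment method. By rescaling, take $\epsilon=1$. Let the forcing and the initial states be zero, and put $\Delta=(1-\theta)\lambda$. We compare

$$
J_0=J_1=-\theta\lambda I\qquad\text{with}\qquad J_0=-\theta\lambda I-\Delta vv^{\mathsf T},\quad J_1=-\theta\lambda I,
$$

where $|v|=1$. The first pair lies in $H_0$ and the second in $H_1(\lambda,\theta)$. The present record has the same law in both cases. By Girsanov's theorem, the likelihood ratio $L_v$ of the reference record satisfies

$$
\ln L_v=-\Delta\int_0^TY\,dY-\tfrac12\lambda^2(1-\theta^2)\int_0^TY^2dt,\qquad Y=v\cdot X.\tag{A1}
$$

*Dependence on $p$.* Under the alternative, $\mathbb EY_t^2\le1/(2\lambda)$. The Kullback-Leibler divergence of the alternative from the null is therefore

$$
K=\tfrac12\Delta^2\int_0^T\mathbb EY_t^2\,dt\le\tfrac14\lambda T(1-\theta^2)^2.
$$

The two error probabilities of any test sum to at least $\frac12e^{-K}$ (the Bretagnolle-Huber inequality [25]). Hence $K\ge\ln[1/(4p)]$, which gives the second term in (20).

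*Dependence on $d$.* Let $\bar L$ be the average of $L_v$ over the unit sphere. Under the null, $\mathbb E\bar L^2$ is the average of $\mathbb E[L_vL_{v'}]$ over independent $v,v'$. Put $\varrho=|v\cdot v'|$. The matrix $vv^{\mathsf T}+v'v'^{\mathsf T}$ has eigenvalues $1\pm\varrho$ and otherwise zero. Under the null, the coordinates of $X$ along its eigenvectors are independent Ornstein-Uhlenbeck processes with rate $\theta\lambda$. Expressing their laws relative to Wiener measure and using (A1) gives

$$
\mathbb E[L_vL_{v'}]=\prod_\pm\mathbb E\exp\Big(-k_\pm\int_0^TW\,dW-\tfrac12\ell_\pm^2\int_0^TW^2dt\Big),
$$

where

$$
k_\pm=\lambda\pm\Delta\varrho,\qquad\ell_\pm=\lambda\sqrt{1\pm(1-\theta^2)\varrho}.
$$

We use $\int_0^TW\,dW=(W_T^2-T)/2$ and the Cameron-Martin formula [26], valid for $k\ge0$ and $\ell>0$:

$$
\mathbb E\exp\Big(-\tfrac k2W_T^2-\tfrac{\ell^2}2\int_0^TW^2dt\Big)=\Big(\cosh\ell T+\frac k\ell\sinh\ell T\Big)^{-1/2}.
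$$

Since $k_++k_-=2\lambda$, we obtain

$$
\mathbb E[L_vL_{v'}]=e^{\lambda T}\prod_\pm\Big(\cosh\ell_\pm T+\frac{k_\pm}{\ell_\pm}\sinh\ell_\pm T\Big)^{-1/2}.\tag{A2}
$$

We have $k_+^2-\ell_+^2=\Delta^2\varrho(1+\varrho)\ge0$, so the bracket with the plus sign is at least $e^{\ell_+T}$. The other bracket is at least $\frac12e^{\ell_-T}$. Moreover,

$$
2-\sqrt{1+y}-\sqrt{1-y}\le(2-\sqrt2)\,y^2\qquad(0\le y\le1),
$$

because the left side is a power series in $y^2$ with positive coefficients and no constant term. It follows that

$$
\mathbb E[L_vL_{v'}]\le\sqrt2\,e^{a\varrho^2},\qquad a=\tfrac12(2-\sqrt2)\,\lambda T(1-\theta^2)^2.
$$

The even moments of $\varrho$ are $(2j-1)!!/[d(d+2)\cdots(d+2j-2)]$. They are at most those of $N(0,1/d)$, so $\mathbb Ee^{a\varrho^2}\le(1-2a/d)^{-1/2}$ for $2a<d$.

If $\lambda T(1-\theta^2)^2\le0.85\,d$, then $2a/d\le1/2$ and $\mathbb E\bar L^2\le2$. The total variation distance between the null and the averaged alternative is then at most $\frac12(\mathbb E\bar L^2-1)^{1/2}\le\frac12$. The two error probabilities therefore sum to at least $1/2$, which contradicts $p\le1/8$. This gives the first term in (20). ∎

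## Appendix B: Window fluctuations for discretely sampled data

Sampling (3) at intervals $\Delta t$ gives exactly

$$
X_{j+1}=\Phi X_j+\tilde c+\tilde c'j+\xi_j,
$$

with $\Phi=e^{J\Delta t}$ and independent $\xi_j\sim N(0,Q)$. We need only that $Q$ is invertible. This also holds when the noise acts on some of the variables and reaches all directions through the drift.

Take windows of $N\ge2$ steps, indexed locally by $j=0,\dots,N$. Put $\varphi=\pi/N$ and $\chi_j=\sqrt{2/N}\sin j\varphi$, so that $\sum\chi_j^2=1$ and $\sum\chi_j\chi_{j+1}=\cos\varphi$. With sums over $0\le j<N$, replace (6) by

$$
a=\sum\chi_jX_j,\qquad a^+=\sum\chi_{j+1}X_j-a\cos\varphi,\qquad a^-=\sum\chi_jX_{j+1}-a\cos\varphi.
$$

The vector $g=\sum(\chi_{j+1}I-\chi_j\Phi^{\mathsf T})Q^{-1}\xi_j$ has covariance

$$
P_{\Delta t}=(I-\Phi)^{\mathsf T}Q^{-1}(I-\Phi)+(1-\cos\varphi)(Q^{-1}\Phi+\Phi^{\mathsf T}Q^{-1}).\tag{B1}
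$$

Substituting for $\xi_j$ gives

$$
P_{\Delta t}\,a=Q^{-1}\Phi\,a^++\Phi^{\mathsf T}Q^{-1}a^-+g,
$$

up to a deterministic term that is affine in the window index $k$. The analogue of (13) is the telescoping sum

$$
\operatorname{Cov}(X_l,g)=\sum_{j<l}\Phi^{l-1-j}(\chi_{j+1}I-\chi_j\Phi)=\chi_lI,
$$

with $\chi_j=0$ outside the window. Hence $g$ is independent of the $a^\pm$ of all windows.

As in Theorem 1, regressing $a$ on $(a^+,a^-,1,k)$ gives an exactly Wishart residual matrix with scale $P_{\Delta t}^{-1}$. The number of degrees of freedom is $n$ minus the rank of the design. The false-alarm guarantee for an unchanged system therefore holds at every sampling interval. As $\Delta t\to0$ in (3) at fixed window length, $\epsilon P_{\Delta t}/\Delta t\to J^{\mathsf T}J+\omega^2I$, and the gain tends to (14).
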